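\documentclass[10pt,3p,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kT}{k_{\mathrm B}T}
\newcommand{\osc}{\operatorname{osc}}
\begin{document}
\begin{frontmatter}
\title{The generalized Langevin equation with hydrodynamic memory: Force dependent exponents for the persistence of a driven particle.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The long time survival probability of a particle that obeys the generalized Langevin equation and is pushed toward an absorbing barrier is determined with no Markovian approximation. The force may have constant, periodic and slowly decaying parts, and the velocity autocorrelation may have the $t^{-3/2}$ tail of a viscous fluid. The survival probability is proved to be the product of a Gaussian factor, a power of time and a positive periodic amplitude, with an algebraically small relative error. For hydrodynamic memory and a constant force, the classical power $3/2$ is replaced by an exponent that falls continuously from $3/2$ to $1/2$ as the force grows. It is fixed by a zero of a parabolic cylinder function. Between two absorbing barriers the same tail produces a second force dependent power, which is found explicitly.
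\end{abstract}
\begin{keyword}
Stochastic processes, generalized Langevin equation, long time tails, first passage, persistence.
\end{keyword}
\end{frontmatter}

\section{Introduction.}
\label{intro}

The probability $G(t)$ that a driven particle has not yet reached a given plane is a basic quantity in diffusion controlled kinetics. At the simplest level of description the particle is overdamped, with diffusion constant $D_0$. If a constant force $F$ points toward the plane, then
\be
G(t)\sim \mathrm{const}\times t^{-3/2}\exp\Big[-\frac{F^2D_0\,t}{4(\kT)^2}\Big].
\label{classical}
\ee
The power $3/2$ is shared by random walks and L\'evy processes with sufficiently light tails \cite{doney,shneer}. Time dependent drifts and barriers have also been treated at the Markovian level \cite{hu,urdapilleta}.

A particle in a real fluid has inertia and memory. It is described by the \emph{generalized Langevin equation} (GLE)
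\be
m\dot v(t)=-m\int_0^t\Gamma(t-s)\,v(s)\,ds+R(t)+F(t),\qquad \dot z=v,
\label{GLE}
\ee
with a friction kernel $\Gamma$ and a colored Gaussian noise $R$ \cite{kubo,fox}. In a viscous fluid the diffusion of vorticity makes the velocity autocorrelation (VAC) decay as $t^{-3/2}$ \cite{alder,hauge,hinch}. This tail is integrable, so the diffusion is normal, and one might expect the power in Eq.~(\ref{classical}) to be unaffected.

Olivares--Rivas and Colmenares \cite{ORC} studied Eq.~(\ref{GLE}) with one and two absorbing barriers. They obtained closed formulas by imposing absorbing conditions on a Fokker--Planck equation for the one--time density of $z$. Such an equation does not determine the law of the paths, so these formulas approximate the first passage problem of the GLE without solving it.

Later work on non--Markovian Gaussian paths has mostly concerned undriven motion. Self--consistent approximations were developed for mean passage times and survival amplitudes \cite{guerin,levernier}. For fractional Brownian motion, Molchan's exponent \cite{molchan} was recently sharpened to exact asymptotics by M\"onch \cite{monch} for Hurst index $H<1/2$, and by Hashorva and Novikov \cite{HN} for all $H$. With a drift, logarithmic asymptotics are known from queueing theory \cite{mandjes}. Exact prefactors are known for high minima on a fixed interval in several regimes with finitely many contact points \cite{DHN}. They are also known for $H>1/2$ and a trend proportional to the variance, where only the final position matters (see Eq.~(1.1) of \cite{HN}). None of these results gives the prefactor for a driven particle in a viscous fluid.

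In this paper we obtain that prefactor. For a sphere with hydrodynamic memory under a constant force we prove that
\be
G(t)\sim \mathrm{const}\times t^{-\frac12-2\theta(\kappa)}
\exp\Big[-\frac{F^2\sigma^2(t)}{8(\kT)^2}\Big],
\qquad \kappa=\frac{F}{\kT}\sqrt{\frac{D_0\tau_f}{2\pi}} .
\label{headline}
\ee
Here $\sigma^2(t)$ is the free mean square displacement (MSD) and $\tau_f$ is the vorticity diffusion time. The number $2\theta(\kappa)$ is the smallest positive index for which the parabolic cylinder function $\mathcal D_{2\theta}(-\kappa)$ vanishes. The function $\theta$ is classical: it is the survival exponent of a Wiener process below the moving barrier $\kappa\sqrt t$ \cite{breiman,uchiyama,DHSW}. In Eq.~(\ref{headline}), however, the barrier is at rest and the force is constant. As far as we know, it has not been noticed that the memory then generates a square root barrier at each end of the time interval.

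Section \ref{sec:model} specifies the model and the class of time dependent forces. Section \ref{sec:bridge} reduces the survival problem to a Gaussian bridge, and confines the memory to two short end segments with a controlled error. The two main results, Eq.~(\ref{result1}) for one barrier and Eq.~(\ref{result2}) for two, are derived in Section \ref{sec:survival}. They are applied to the exponential and hydrodynamic kernels in Section \ref{sec:kernels}. Two appendices state the standard Gaussian and spectral facts that we use.

\section{The position process under a time dependent external force.}
\label{sec:model}

Let the particle and the fluid be in equilibrium when the force is switched on at time $0$, and put $f=F/\kT$. The solution of Eq.~(\ref{GLE}) is \cite{kubo,fox,hauge}
\be
z(s)=z_0+\phi(s)+X(s),\qquad X(s)=\int_0^s u(s')\,ds',\qquad
\dot\phi(s)=\int_0^s c(s')f(s-s')\,ds',
\label{solution}
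\ee
with $\phi(0)=0$. The process $u$ is centered, stationary and Gaussian. Its covariance $c$ is the VAC, with Laplace transform $(\kT/m)/[k+\widehat\Gamma(k)]$. Only Eq.~(\ref{solution}) is used below, and it also defines the model when the kernel is singular. We write
\be
D(s)=\int_0^s c(s')\,ds',\qquad
\sigma^2(s)=\langle X^2(s)\rangle=2\int_0^sD(s')\,ds',\qquad
S(\omega)=\int_{-\infty}^{\infty}c(s)e^{-i\omega s}ds .
\ee
We keep the standard fluctuation--dissipation relation, so the force changes only the mean of $z$. The modified relation of \cite{ORC} leads to the variance $\sigma^2-\phi^2$, which becomes negative under a constant force and cannot be used at long times.

Our assumption on the fluid is that $c$ is continuous and that
\be
c(s)=A\,s^{-3/2}+O(s^{-3/2-\delta})\quad(s\to\infty),\qquad
S(\omega)\ge c_*(1+|\omega|)^{-N},
\label{hypc}
\ee
for some $\delta>0$, $c_*>0$ and integer $N\ge0$. The amplitude $A$ may be positive, negative or zero, and $c$ may oscillate. In particular $D_0=D(\infty)=S(0)/2>0$. Our assumption on the force is that $f$ is bounded and measurable, with
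\be
f(s)=f_0+f_p(s)+f_1s^{-1/2}+O(s^{-1/2-\delta})\quad(s\to\infty),\qquad f_0>0,
\label{hypf}
\ee
where $f_p$ is bounded and periodic, with period $t_p$ and zero mean. We may take $\delta\le1/8$. The exponents will depend on the two dimensionless numbers
\be
\kappa_1=\kappa=\frac{2Af_0}{\sqrt{2D_0}},\qquad \kappa_0=\kappa-\sqrt{2D_0}\,f_1 .
\label{kappas}
\ee

In the derivations we choose the unit of length so that $2D_0=1$, and we set $\mu=f_0/2$. Then $\kappa=4A\mu$. The observation time $t$ is always large. Constants $C$ may change from line to line. They may depend on the fluid, the force and the geometry, but not on the time variables.

We need the moments of $z$ beyond leading order. From Eq.~(\ref{hypc}), for all $s>0$,
\be
\frac{d\sigma^2}{ds}=2D(s)=1-4As^{-1/2}+O(s^{-1/2-\delta}).
\label{sigmaexp}
\ee
The constant part of the force contributes $f_0D(s)$ to $\dot\phi$. The periodic part contributes
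\[
\dot p(s)-\int_s^\infty c(s')f_p(s-s')\,ds',\qquad
\dot p(s)=\int_0^\infty c(s')f_p(s-s')\,ds' .
\]
Since $\dot p$ has zero mean, $p$ is periodic and Lipschitz. The subtracted integral is $O(s^{-1/2-\delta})$, as is seen on integrating the term $As'^{-3/2}$ by parts. For the remaining part of $f$, the range $s'>s/2$ gives $O(1/s)$. In the range $s'<s/2$, replacing $(s-s')^{-1/2}$ by $s^{-1/2}$ also costs $O(1/s)$. Therefore
\be
\phi=\mu\sigma^2+\vartheta,\qquad \vartheta(0)=0,\qquad
\dot\vartheta(s)=\tfrac12f_1s^{-1/2}+\dot p(s)+O(s^{-1/2-\delta}).
\label{phiexp}
\ee
The functions $\sigma^2$, $\phi$ and $\vartheta$ are Lipschitz. By Eqs.~(\ref{sigmaexp}) and (\ref{phiexp}), each of the remainders
\be
\sigma^2(s)-s+8A\sqrt s,\qquad \vartheta(s)-f_1\sqrt s
\label{remainders}
\ee
changes by $O(\ell^{1/2-\delta})$ over any interval of length $\ell$.

Two spectral consequences of Eq.~(\ref{hypc}) will also be used. First, $S$ is bounded, $S(0)=1$, and
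\be
|S(\omega+\omega')-S(\omega)|\le\int|c(s)|\min(2,|\omega's|)\,ds\le C|\omega'|^{1/2}.
\label{holder}
\ee
Second, for $y\in L^2(\mathbb R)$ let $I(y)=\int y\,u\,ds$. Then $\langle u(s)I(y)\rangle=(c*y)(s)$ and $\langle I(y)^2\rangle=(y,c*y)\le C\|y\|_2^2$. Dividing a Fourier transform by $S$ shows that every $e$ in the Sobolev space $H^N(\mathbb R)$ can be written as
\be
e=c*y,\qquad \|y\|_2\le C\|e\|_{H^N}.
\label{invert}
\ee

\section{Reduction of the survival problem to a Gaussian bridge.}
\label{sec:bridge}

Let $z_0=0$ and place the barrier at $b>0$, so that
\[
G(t)=\Pr\big[\phi(s)+X(s)<b,\ 0\le s\le t\big].
\]
For $0\le s\le t$ we put $d(s)=\min(s,t-s)$ and $w(s)=\sqrt{1+d(s)}$.

\subsection{The effective barrier}

We start with the usual Gaussian regression on the final position (compare \cite{DHN}). Define
\be
B(s)=X(s)-\rho(s)X(t),\qquad
\rho(s)=\frac{\langle X(s)X(t)\rangle}{\sigma^2(t)}
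=\frac{\sigma^2(s)+\sigma^2(t)-\sigma^2(t-s)}{2\sigma^2(t)} .
\ee
The bridge $B$ is independent of $X(t)$. Equation (\ref{sigmaexp}) and the Lipschitz property give
\be
\rho(s)+\rho(t-s)=1,\qquad |\rho(s)|\le Cs/t,\qquad \rho(s)=s/t+O\big(\sqrt d/t\big).
\label{rho}
\ee
Conditioning on the final distance to the barrier, $\xi=b-\phi(t)-X(t)$, we get the exact formula
\be
G(t)=\int_0^\infty\frac{d\xi}{\sqrt{2\pi\sigma^2(t)}}
\exp\Big[-\frac{(\phi(t)+\xi-b)^2}{2\sigma^2(t)}\Big]
\Pr\big[B<g+(1-\rho)b+\rho\,\xi\ \text{on }[0,t]\big],
\label{exactG}
\ee
in which the \emph{effective barrier} is
\be
g(s)=\rho(s)\phi(t)-\phi(s)
=\frac\mu2\big[\sigma^2(t)-\sigma^2(s)-\sigma^2(t-s)\big]+\rho(s)\vartheta(t)-\vartheta(s).
\label{g}
\ee
For a Wiener process under a constant force $g$ vanishes. In general, Eqs.~(\ref{remainders}) and (\ref{rho}) yield, on the whole of $[0,t]$,
\be
g(s)=\sqrt t\,\Psi(s/t)+O(d^{1/2-\delta}),\qquad
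\Psi(\varrho)=\kappa\big(\sqrt\varrho+\sqrt{1-\varrho}-1\big)+f_1\big(\varrho-\sqrt\varrho\big).
\label{gbulk}
\ee
As $\varrho\to0$ we have $\Psi(\varrho)=\kappa_0\sqrt\varrho+O(\varrho)$ and $\Psi(1-\varrho)=\kappa_1\sqrt\varrho+O(\varrho)$. These are the two square root barriers.

Close to the ends we need a finer description. For $s\le t/2$, Eqs.~(\ref{sigmaexp}), (\ref{phiexp}) and (\ref{rho}) give
\be
\begin{aligned}
g(s)&=g_0(s)+O(s/\sqrt t), & g_0(s)&=\tfrac\mu2[s-\sigma^2(s)]-\vartheta(s),\\
g(t-s)&=g_1(s)+O(s/\sqrt t), & g_1(s)&=\tfrac\mu2[s-\sigma^2(s)]+p(t)-p(t-s).
\end{aligned}
\label{gends}
\ee
Note that $g_0$ does not depend on $t$, and that $g_1$ depends on $t$ only modulo $t_p$. Using the Lipschitz bounds for $d\le1$, we also have
\be
|g|\le C(w-1),\qquad |g_i(s)|\le C\big(\sqrt{1+s}-1\big).
\label{gsize}
\ee

From now on let $\xi$ be an exponential random variable of rate $\mu$, independent of everything else. For real $a$ define
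\be
q(t,a)=\Pr\big[B<g+(1-\rho)b+\rho\,\xi+a\,w\ \text{on }[0,t]\big].
\label{q}
\ee
We have $\phi(t)/\sigma^2(t)=\mu+O(t^{-1/2})$. Expanding the square in Eq.~(\ref{exactG}) and splitting the integral at $\xi=t^{1/4}$, we find
\be
G(t)=\frac{e^{\mu b}}{\mu\sqrt{2\pi t}}\exp\Big[-\frac{\phi^2(t)}{2\sigma^2(t)}\Big]
\Big\{q(t,0)\big[1+O(t^{-1/4})\big]+O\big(e^{-t^{1/4}/C}\big)\Big\}.
\label{Gq}
\ee

\subsection{Stability under small displacements of the barrier}

We first show that $q$ decays no faster than a power of $t$. The tool is a Cameron--Martin shift, which was used for changing barriers in \cite{AD}. Let
\be
h(s)=\sqrt{1+s}+\sqrt{1+t-s}-1-\sqrt{1+t}.
\ee
Then $h(0)=h(t)=0$ and $h\ge(w-1)/2$ for large $t$. Let $\zeta$ be a smooth cutoff equal to $1$ on $[0,t]$ and supported in $[-\frac12,t+\frac12]$, with derivatives bounded uniformly in $t$. Direct integration gives
\be
\|\zeta\dot h\|_2^2=\tfrac12\ln t+O(1),\qquad \|\zeta\dot h\|_{H^N}^2\le C\ln t .
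\label{hnorm}
\ee

For $a>0$, let $\mathcal C$ be the symmetric convex set of paths $Z$ such that
\[
|Z(s)|\le a\sqrt{1+s},\qquad |Z(t)-Z(t-s)|\le a\sqrt{1+s},\qquad 0\le s\le t/2 .
\]
Let $W$ be a standard Wiener process and fix $M>0$. Equations (\ref{invert}) and (\ref{hnorm}), with facts (a) and (b) of Appendix A, imply
\be
\Pr[X+Mh\in\mathcal C]\ge t^{-C}\Pr[X\in\mathcal C]
\ge t^{-C}\Pr\big[(\sup S)^{1/2}W\in\mathcal C\big]\ge t^{-C'} .
\ee
For the last step, note that the two halves of $W$ are independent. Suppose a path is in the central half of the tube at time $2^j-1$. By scaling, it stays in the tube until time $2^{j+1}-1$, and ends in the central half, with a probability bounded below independently of $j$. There are $O(\ln t)$ such intervals.

On the event $X+Mh\in\mathcal C$, Eq.~(\ref{rho}) gives $|B+Mh|\le Caw$, with $C$ independent of $a$ and $M$. Since $a$ and $M$ are arbitrary, for all $a,M>0$ there is a $C$ such that, for large $t$ and $r$,
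\be
\Pr\big[B<a-M(w-1)\ \text{on }[0,t]\big]\ge t^{-C},\qquad
\Pr\big[X(s)<a-M(\sqrt{1+s}-1),\ s\le r\big]\ge r^{-C}.
\label{lower}
\ee
The second bound comes from the same event with $t=2r$.

If $b\le\xi\le2b$, then $(1-\rho)b+\rho\xi\ge3b/4$ by Eq.~(\ref{rho}). Thus Eqs.~(\ref{gsize}) and (\ref{lower}) give
\be
q(t,0)\ge q(t,-b/4)\ge t^{-C}.
\label{qlower}
\ee
The condition in Eq.~(\ref{q}) is jointly convex in $(B,\xi,a)$. By fact (c), $\ln q(t,a)$ is therefore concave in $a$. It is also nondecreasing, and lies between $-C\ln t$ and $0$ for $a\ge-b/4$. Its slope for $|a|\le b/8$ is then at most $C\ln t$, so
\be
|\ln q(t,a)-\ln q(t,0)|\le C|a|\ln t,\qquad |a|\le b/8 .
\label{stability}
\ee
Hence an error in the path that is algebraically small compared with $w$ causes an algebraically small \emph{relative} error in $q$.

\subsection{Decoupling of the end segments}
\label{sec:decouple}

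Fix $0<\beta\le1/4$, to be chosen later, and take any $r$ with
\be
(t/3)^\beta\le r\le t^\beta .
\label{range}
\ee
We shall keep the full memory on $[0,r]$ and $[t-r,t]$, and use a Brownian bridge in between.

Let $\mathcal R$ be the Fourier multiplier $\sqrt{S(\omega)}$. With a white noise $dW$ on the whole line, we can realize the process as $X(s)=\int(\mathcal R1_{[0,s]})\,dW$. By Eq.~(\ref{holder}), $\sqrt S$ is H\"older continuous of order $1/4$. For an interval $E$ of length $\ell$, Plancherel's formula gives
\be
\|(\mathcal R-1)1_E\|_2^2\le C\int|\omega|^{1/2}\,\frac{\sin^2(\omega\ell/2)}{\omega^2}\,d\omega=C'\ell^{1/2}.
\label{RminusOne}
\ee
Let $\varpi$ be a fixed smooth function equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. The commutator of $\mathcal R$ with multiplication by $e^{i\omega's}$ has norm at most $C|\omega'|^{1/4}$. Writing $\varpi$ as a Fourier integral, we see that the commutator of $\mathcal R$ with $\varpi(s/r)$ has norm at most $Cr^{-1/4}$. For $E\subset[0,r/2]$, this commutator applied to $1_E$ equals $\mathcal R1_E$ outside $(-r,r)$. Hence
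\be
\int_{|s|\ge r}|\mathcal R1_E|^2\,ds\le
\begin{cases}
Cr^{-1/2}\ell, & E\subset[0,r/2],\\
C\ell^{1/2}, & E\subset[0,r],
\end{cases}
\label{leak}
\ee
where the second line follows from Eq.~(\ref{RminusOne}).

Define $X_0(s)$ by the same integral as $X(s)$, with the noise outside $(-r,r)$ replaced by an independent copy. Define $X_1(s)$ likewise from $X(t-s)-X(t)$, replacing the noise outside $(t-r,t+r)$ by another copy. Both processes have the law of $X$. Moreover, $X_0$, $X_1$ and the increments of $W$ in $[r,t-r]$ are mutually independent.

We now apply fact (d) on intervals $[0,\ell]$. For $X-X_0$ we take $\ell=1,2,4,\ldots\le r/2$ and $\ell=r$. For $X-W$ we take $\ell=r,2r,4r,\ldots\le2t$. By Eqs.~(\ref{RminusOne}) and (\ref{leak}), the scale $\Sigma=Cr^{-1/4}\sqrt\ell$ is admissible in every case. Choosing $x=r^{1/8}$ in fact (d), we obtain
\be
\begin{gathered}
|X(s)-X_0(s)|\le Cr^{-1/8}\sqrt{1+s}\quad(s\le r),\qquad
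|X(s)-W(s)|\le Cr^{-1/8}\sqrt s\quad(r\le s\le t),\\
|X(t)|\le r^{1/8}\sqrt t,\qquad |X_i(r)|\le r,\qquad \xi\le r^{1/4},
\end{gathered}
\label{good}
\ee
outside an event of probability at most $C\ln t\,\exp(-r^{1/4}/C)$. The second line uses only Gaussian and exponential tails. The same holds for the time reversed versions of the first line. By Eq.~(\ref{range}), the exceptional probability is smaller than any power of $1/t$.

Define a comparison path $\widetilde B$ to be $X_0(s)$ for $s<r$ and $X_1(t-s)$ for $s>t-r$. On $[r,t-r]$ let it be $W$ plus the affine function for which
\be
\widetilde B(r)=\sqrt{1-r/t}\;X_0(r),\qquad \widetilde B(t-r)=\sqrt{1-r/t}\;X_1(r).
\label{junction}
\ee
Given $X_0$ and $X_1$, the middle part is a Brownian bridge between these values.

Suppose that Eq.~(\ref{good}) and its time reversal hold, and put $W^\circ(s)=W(s)-(s/t)W(t)$. By Eq.~(\ref{rho}) and $r\le t^{1/4}$, we have $|B-X_0|\le Cr^{-1/8}w$ on $[0,r]$, and similarly at the other end. For the same reasons $|B-W^\circ|\le Cr^{-1/8}w$ on $[r,t-r]$. On that interval $\widetilde B-W^\circ$ is affine, and it is $O(r^{3/8})$ at both endpoints. Consequently
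\be
|B-\widetilde B|\le Cr^{-1/8}w\quad\text{on }[0,t].
\label{patherror}
\ee

The barrier is simplified in the same way. In the variable $x=\ln[s/(t-s)]$ we can write
\be
\sqrt t\,\Psi(s/t)=\sqrt{s(t-s)/t}\;K(x).
\ee
The function $K$ is bounded and does not depend on $t$. It equals $\kappa_0+O(e^{x/2})$ as $x\to-\infty$ and $\kappa_1+O(e^{-x/2})$ as $x\to\infty$. Let $K_r$ be $\kappa_0$ for $x<-\ln r$, $\kappa_1$ for $x>\ln r$, and $K$ otherwise. Define
\be
\widetilde g(s)=
\begin{cases}
b+g_0(s), & s<r,\\
\sqrt{s(t-s)/t}\;K_r(x), & r\le s\le t-r,\\
\xi+g_1(t-s), & s>t-r.
\end{cases}
\ee
When $\xi\le r^{1/4}$, Eqs.~(\ref{rho}), (\ref{gbulk}) and (\ref{gends}) show that $\widetilde g$ differs from $g+(1-\rho)b+\rho\xi$ by at most $Cr^{-\delta}w$.

Let $Q=\Pr[\widetilde B<\widetilde g\text{ on }[0,t]]$. By the last estimate and Eq.~(\ref{patherror}), $Q$ lies between $q(t,-Cr^{-\delta})$ and $q(t,Cr^{-\delta})$, up to the exceptional probability. Equations (\ref{qlower}) and (\ref{stability}) then give
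\be
Q=q(t,0)\big[1+O(r^{-\delta}\ln t)\big].
\label{Qq}
\ee

\section{GLE survival and persistence probabilities.}
\label{sec:survival}

\subsection{Survival in front of one absorbing barrier}

In the time $x$, the process $U(x)=W^\circ(s)/\sqrt{s(t-s)/t}$ has covariance $e^{-|x-x'|/2}$. It is thus a stationary Ornstein--Uhlenbeck (OU) process, whose invariant law is the standard Gaussian measure $\nu$. This is the bridge form of Breiman's change of variables \cite{breiman}. By Eq.~(\ref{junction}), the middle part of $\widetilde B$ becomes an OU bridge on $[-\tau,\tau]$, with $\tau=\ln[(t-r)/r]$. It runs from $Y_0=X_0(r)/\sqrt r$ to $Y_1=X_1(r)/\sqrt r$.

Define the densities $n_0$ and $n_1$ by
\be
\begin{aligned}
n_0(Y)\,\nu(dY)&=\Pr\big[Y_0\in dY,\ X_0<b+g_0\ \text{on }[0,r)\big],\\
n_1(Y)\,\nu(dY)&=\Pr\big[Y_1\in dY,\ X_1<\xi+g_1\ \text{on }[0,r)\big].
\end{aligned}
\ee
The variance of $Y_i$ tends to $1$, so $n_i(Y)\le Ce^{Y^2/6}$ for large $r$. Hence $n_i$ is bounded in $L^2(\nu)$, and its restriction to $|Y|>\sqrt r$ has norm $O(e^{-r/C})$.

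Let $\Phi$ be the OU transition density from $-\tau$ to $\tau$ relative to $\nu$. Let $\Phi_K$ be the same density with absorption at $K_r$. By independence,
\be
Q=\iint n_0(Y)\,\frac{\Phi_K(Y,Y')}{\Phi(Y,Y')}\,n_1(Y')\,\nu(dY)\,\nu(dY').
\ee
The correlation between $U(-\tau)$ and $U(\tau)$ is $r/(t-r)$. The bivariate normal density therefore gives $\Phi=1+O(r^2/t)$ for $|Y|,|Y'|\le\sqrt r$. Larger values contribute $O(e^{-r/C})$, with or without the denominator, because $\Phi_K\le\Phi$ and $\Phi_K$ defines a contraction on $L^2(\nu)$.

Let $\mathcal L_i$ be the OU operator with absorption at $\kappa_i$, described in Appendix B. Denote its lowest eigenvalue by $\theta_i=\theta(\kappa_i)$ and its normalized ground state by $\psi_i$. Let $\mathcal T_r$ be the propagator from $-\ln r$ to $\ln r$ with absorption at $K$. It is a contraction and does not depend on $t$. With scalar products in $L^2(\nu)$, the Markov property gives
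\be
Q=\big(n_0,\;e^{-(\tau-\ln r)\mathcal L_0}\,\mathcal T_r\,e^{-(\tau-\ln r)\mathcal L_1}n_1\big)
\big[1+O(r^2/t)\big]+O(e^{-r/C}).
\ee
Let $\Delta>0$ be the smaller of the two spectral gaps. Since $e^{\tau-\ln r}=(t-r)/r^2\ge\sqrt t/2$, the scalar product equals
\be
\Big(\frac{r^2}{t-r}\Big)^{\theta_0+\theta_1}\big[J(r)+O(t^{-\Delta/2})\big],\qquad
J(r)=(n_0,\psi_0)\,(\psi_0,\mathcal T_r\psi_1)\,(\psi_1,n_1).
\label{J}
\ee

We must check that $J$ dominates the error. By Appendix B, $\psi_i$ is bounded below by a positive constant on $(-\infty,\kappa_i-1]$. Take the second event in Eq.~(\ref{lower}) with $a=b$ and $M$ large, together with $\xi\ge b$. By Eq.~(\ref{gsize}), this implies both the survival of the end segment and $Y_i\le\kappa_i-1$. Hence $(n_i,\psi_i)\ge r^{-C}$.

The middle factor of $J$ is at least a constant times the probability that $U$ stays below $\inf K-1$ for a time $2\ln r$. By Appendix B this is also at least $r^{-C}$. Thus $J(r)\ge r^{-C_1}$, with $C_1$ independent of $\beta$ and of $t$. We now choose
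\[
\beta=\min\{1/4,\ \Delta/(4C_1)\},
\]
so that $J(r)\ge t^{-\Delta/4}$. Combining Eqs.~(\ref{qlower}), (\ref{Qq}) and (\ref{J}), we find an $\epsilon>0$ such that
\be
\mathcal A(t):=t^{\theta_0+\theta_1}q(t,0)=r^{2(\theta_0+\theta_1)}J(r)\big[1+O(t^{-\epsilon})\big],
\label{amplitude}
\ee
uniformly for $r$ in the range (\ref{range}).

It remains to show that $\mathcal A$ converges. As in \cite{HN}, we do this by comparing different horizons. The quantity $J(r)$ depends on $t$ only modulo $t_p$. If $t\le t'\le3t$ and $t'-t$ is a multiple of $t_p$, then $r=t^\beta$ is admissible for both times. Equation (\ref{amplitude}) gives
\be
|\ln\mathcal A(t')-\ln\mathcal A(t)|\le Ct^{-\epsilon}.
\label{cauchy}
\ee
Any later time with the same phase is reached by such steps, each of which, except the last, at least doubles the time. Summing a geometric series extends Eq.~(\ref{cauchy}) to all those times. Therefore $\mathcal A_\infty(t)=\lim_{j\to\infty}\mathcal A(t+jt_p)$ exists, and $\mathcal A(t)=\mathcal A_\infty(t)[1+O(t^{-\epsilon})]$.

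By Eq.~(\ref{qlower}) applied over one period, $\mathcal A_\infty$ is bounded above and away from zero. By Eq.~(\ref{amplitude}), it is also the limit of $r^{2(\theta_0+\theta_1)}J(r)$ as $r\to\infty$. In Eq.~(\ref{J}) only the first factor of $J$ depends on $b$, and only the last depends on the phase. Hence $\mathcal A_\infty$ is a function of $b$ times a function of the phase. Inserting this in Eq.~(\ref{Gq}) proves our first main result.

\medskip
\noindent\emph{Under the assumptions (\ref{hypc}) and (\ref{hypf}), for every $b>0$ there is an $\epsilon>0$ such that, as $t\to\infty$,}
\be
\boxed{\;G(t)=V(b)\,\Pi(t)\;t^{-\eta}\exp\Big[-\frac{\phi^2(t)}{2\sigma^2(t)}\Big]\big[1+O(t^{-\epsilon})\big],
\qquad \eta=\tfrac12+\theta(\kappa_0)+\theta(\kappa_1).\;}
\label{result1}
\ee
\emph{Here $\kappa_0$ and $\kappa_1$ are given by Eq.~(\ref{kappas}), and $0<V(b)<\infty$. The function $\Pi$ has period $t_p$ and is bounded above and away from zero. If $f_p=0$, every $t_p$ is a period and we may take $\Pi=1$.}

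\subsection{Persistence between two absorbing barriers}

Now let the barriers be at $0$ and $L$, and let the force be a constant $f=f_0$ of either sign. Let $P_F(t)$ be the probability that the particle has stayed in the slab up to time $t$, with $z_0$ uniformly distributed. Let $P_0(t)$ be the same probability at zero force. Write $\osc Z=\max Z-\min Z$, taken over $[0,t]$. Integration over $z_0$ gives
\be
P_F(t)=\frac1L\big\langle[L-\osc(X+\phi)]_+\big\rangle
=\frac1L\int_0^L\Pr[\osc(X+\phi)<\ell]\,d\ell .
\label{PF}
\ee
This probability is exponentially small even without the force, so the approximations of Section \ref{sec:bridge} are too coarse. We shall instead represent $\phi$ exactly as a Cameron--Martin shift.

Since $\vartheta=0$, Eq.~(\ref{g}) reads
\be
\phi(s)=\mu\langle X(s)X(t)\rangle-g(s),\qquad
-\dot g(s)=\mu[D(s)-D(t-s)],\qquad g(0)=g(t)=0 .
\label{slabphi}
\ee
Extend $D$ as an odd function, so that $D=\frac12c*\mathrm{sgn}$. Let $j$ be a smooth even probability density supported in $[-1,1]$, and put $\bar D=j*D$. Then $D-\bar D=c*y_*$, where $y_*=\frac12(\mathrm{sgn}-j*\mathrm{sgn})$ is bounded and has compact support. With $h$ and $\zeta$ as in Eq.~(\ref{hnorm}), define on the whole line
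\be
\begin{aligned}
y&=-\kappa\,\zeta\dot h, & y_1(s)&=\mu[y_*(s)-y_*(t-s)],\\
e_1(s)&=\mu\zeta(s)[\bar D(s)-\bar D(t-s)]-y(s), & e_2&=y-c*y .
\end{aligned}
\ee
By construction,
\be
-\dot g=c*(y+y_1)+e_1+e_2\quad\text{on }[0,t].
\label{decomp}
\ee

We claim that
\be
\|e_i\|_{H^N}\le C,\qquad |(y,e_i)|\le C,\qquad i=1,2,
\label{ebounds}
\ee
with scalar products now in $L^2(\mathbb R)$. Let $d$ denote the distance to the set $\{0,t\}$. Every derivative of $\bar D$ is the convolution of $c$ with a smooth function of compact support, so it is $O((1+|s|)^{-3/2})$. Together with Eq.~(\ref{sigmaexp}) and $\kappa=4A\mu$, this shows that $e_1$ and its derivatives are $O((1+d)^{-1/2-\delta})$. Since $y=O((1+d)^{-1/2})$, the claim holds for $e_1$.

For $e_2$ we use Fourier transforms. If $|\omega|\le1$, split each of the two terms of $y$ at a distance $1/|\omega|$ from its own end, and integrate the far part by parts. This gives $|\hat y(\omega)|\le C|\omega|^{-1/2}$. For $|\omega|\ge1$, $\hat y$ decays faster than any power, uniformly in $t$, because each derivative of $y$ is bounded in $L^1$. Now $\hat e_2=(1-S)\hat y$, and $|1-S|\le C\min(1,|\omega|^{1/2})$ by Eq.~(\ref{holder}). Both bounds for $e_2$ follow.

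By Eq.~(\ref{invert}) we can write $e_1+e_2=c*y_2$ with $\|y_2\|_2\le C$. Set
\be
\Lambda=\mu X(t)+I(y+y_1+y_2).
\ee
Equations (\ref{slabphi}) and (\ref{decomp}) give $\langle X(s)\Lambda\rangle=\phi(s)$ on $[0,t]$. The two terms of $\Lambda$ are uncorrelated, because $g(t)=0$. Also $|(y,c*y_1)|\le\|y\|_\infty\|c\|_1\|y_1\|_1\le C$. Using Eqs.~(\ref{hnorm}) and (\ref{ebounds}), we obtain
\be
\langle\Lambda^2\rangle=\mu^2\sigma^2(t)+\|y\|_2^2+O(1)
=\mu^2\sigma^2(t)+\tfrac12\kappa^2\ln t+O(1).
\label{varLambda}
\ee
By fact (a),
\be
\Pr[\osc(X+\phi)<\ell]=e^{-\langle\Lambda^2\rangle/2}\,\big\langle e^\Lambda;\ \osc X<\ell\big\rangle .
\label{CMslab}
\ee
The last average is at least $\Pr[\osc X<\ell]$, by symmetry.

For an upper bound, write $\Lambda=\Lambda_1+\Lambda_2$ with
\[
\Lambda_1=\int_0^t(\mu+y)\,u\,ds=[\mu+y(t)]X(t)-\int_0^t\dot y\,X\,ds .
\]
If $\osc X<L$, then $|X|<L$ on $[0,t]$, and so $|\Lambda_1|\le CL$. The remainder is $\Lambda_2=I(y1_{\mathbb R\setminus[0,t]}+y_1+y_2)$, which has bounded variance. By fact (e), the average in Eq.~(\ref{CMslab}) is at most
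\[
e^{CL}\langle e^{|\Lambda_2|}\rangle\Pr[\osc X<\ell]\le C\Pr[\osc X<\ell],\qquad \ell\le L .
\]
Integration over $\ell$ in Eq.~(\ref{PF}), with Eq.~(\ref{varLambda}), proves our second main result.

\medskip
\noindent\emph{Under the assumption (\ref{hypc}), for every width $L$ and every constant force $F$,}
\be
\boxed{\;P_F(t)\asymp P_0(t)\;t^{-\kappa^2/4}\exp\Big[-\frac{F^2\sigma^2(t)}{8(\kT)^2}\Big],
\qquad \kappa=\frac{2AF}{\kT\sqrt{2D_0}},\;}
\label{result2}
\ee
\emph{where $\asymp$ means that the ratio of the two sides stays between two positive constants as $t\to\infty$.}

\medskip
The exponent does not depend on $L$. The result also holds for any initial density bounded above and away from zero, such as the Boltzmann density used in \cite{ORC}, since this changes $P_F$ by a bounded factor.

\section{Analytical results for the exponential and hydrodynamic kernels.}
\label{sec:kernels}

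For the kernel $\Gamma(t)=\alpha\lambda e^{-\lambda t}$ considered in \cite{ORC}, the VAC decays exponentially and
\be
S(\omega)=\frac{2D_0\alpha^2\lambda^2}{(\alpha\lambda-\omega^2)^2+\lambda^2\omega^2},\qquad D_0=\frac{\kT}{m\alpha}.
\ee
Equation (\ref{hypc}) holds with $A=0$ and $N=4$ for all $\alpha,\lambda>0$, including the oscillatory regime. Hence
\be
\eta=1+\theta\big(-\sqrt{2D_0}\,f_1\big).
\ee
A constant force plus any bounded periodic force of zero mean gives $\eta=3/2$. A transient with $f_1=1/\sqrt{2D_0}$ gives $\eta=2$.

For a no--slip sphere in an incompressible viscous fluid, $\widehat\Gamma(k)=\alpha(1+\sqrt{\tau_fk})$ \cite{hauge,hinch}. Here $m$ includes the added mass, $m\alpha$ is the Stokes friction, and $\tau_f$ is the squared radius divided by the kinematic viscosity. The Laplace transform of the VAC has no poles on the principal sheet. Inversion along the branch cut gives
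\be
c(t)=\frac{D_0}{\pi}\int_0^\infty\frac{\sqrt{\tau_fx}\;e^{-xt}}{(1-x/\alpha)^2+\tau_fx}\,dx
=\frac{D_0}{2}\sqrt{\frac{\tau_f}{\pi}}\;t^{-3/2}+O(t^{-5/2}),
\ee
and the spectrum is
\be
S(\omega)=\frac{2D_0\big(1+\sqrt{\tau_f|\omega|/2}\big)}{\big|1+\sqrt{i\omega\tau_f}+i\omega/\alpha\big|^2}.
\ee
Thus Eq.~(\ref{hypc}) holds with $A=\frac12D_0\sqrt{\tau_f/\pi}$ and $N=2$. For a constant force, Eq.~(\ref{result1}) becomes Eq.~(\ref{headline}). The MSD is $2D_0[t-2\sqrt{\tau_ft/\pi}]$ plus a constant plus $O(t^{-1/2})$, so explicitly
\be
G(t)\sim\mathrm{const}\times t^{-\frac12-2\theta(\kappa)}
\exp\Big[-\frac{F^2D_0}{4(\kT)^2}\Big(t-2\sqrt{\frac{\tau_ft}{\pi}}\Big)\Big].
\ee
The exponent $\eta$ does not depend on the mass. By Appendix B it decreases strictly from $3/2$ to $1/2$ as $F$ goes from $0$ to $\infty$. For weak forces,
\be
\eta=\frac32-\frac{F\sqrt{D_0\tau_f}}{\pi\,\kT}+O(F^2).
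\ee
In the slab, the exponent in Eq.~(\ref{result2}) is
\be
\frac{\kappa^2}{4}=\frac{F^2D_0\tau_f}{8\pi(\kT)^2}.
\ee

We can now measure the error of the Fokker--Planck approach for this kernel. Even with the correct variance, it replaces $z(t)-z_0$ by $W(\sigma^2(t))+\mu\sigma^2(t)$, a drifted Wiener process read on the increasing clock $\sigma^2$. For one barrier, the inverse Gaussian law then gives a survival probability asymptotic to
\be
\frac{2b\,e^{\mu b}}{\mu^2\sqrt{2\pi}}\;\sigma^{-3}(t)\,e^{-\mu^2\sigma^2(t)/2}.
\ee
For two barriers, Girsanov's formula gives $P_F/P_0\asymp e^{-\mu^2\sigma^2(t)/2}$. The exponential factors agree with Eqs.~(\ref{result1}) and (\ref{result2}), but the powers do not. The approximation underestimates $G$ by the unbounded factor $t^{1-2\theta(\kappa)}$, and overestimates $P_F/P_0$ by the unbounded factor $t^{\kappa^2/4}$.

\section{Conclusions.}

We have determined the long time survival probability of the driven GLE from the law of its paths. Equation (\ref{result1}) covers every VAC satisfying Eq.~(\ref{hypc}), with no sign condition and no Markovian embedding. It allows constant, periodic and slowly decaying forces to act together. Equation (\ref{result2}) gives the effect of a constant force on the persistence in a slab.

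The force dependent exponents have a simple origin. By the Einstein relation, the $\sqrt t$ correction to the MSD is also a correction to the mean displacement. A surviving path sees it as a barrier of the same size as its own fluctuations, at both the beginning and the end of the observation. A periodic force shifts the mean only by $o(\sqrt t)$ and leaves the exponent unchanged.

The amplitude in Eq.~(\ref{result1}) is characterized as a limit, not in closed form. The slab result is proved up to bounded factors, and for constant forces only. Finally, both results concern the linear equation with virtual absorbing planes. They do not include convective corrections to the drag or the hydrodynamic effect of a solid wall.

\section*{Appendix A: Gaussian inequalities.}

The following standard facts are used in the text. Processes are centered, Gaussian and continuous on a compact interval, and $\mathcal C$ is a Borel set of paths.

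\smallskip
\noindent(a) \emph{Cameron--Martin formula} \cite{bogachev}. Let $\Lambda$ be centered and jointly Gaussian with $X$, and let $h(s)=\langle X(s)\Lambda\rangle$. Then
\[
\Pr[X+h\in\mathcal C]=e^{-\langle\Lambda^2\rangle/2}\langle e^\Lambda;\,X\in\mathcal C\rangle .
\]
If $\mathcal C=-\mathcal C$, the last average equals $\langle\cosh\Lambda;\,X\in\mathcal C\rangle\ge\Pr[X\in\mathcal C]$.

\smallskip
\noindent(b) \emph{Anderson's inequality} \cite{anderson}. If the covariance of $Z$ minus that of $X$ is nonnegative definite, and $\mathcal C$ is symmetric and convex, then $\Pr[X\in\mathcal C]\ge\Pr[Z\in\mathcal C]$.

\smallskip
\noindent(c) \emph{Log--concavity} \cite{borell}. The joint law of a Gaussian process $B$ and an independent exponential variable $\xi$ is log--concave. In particular, for an open convex set $\mathcal E$, the function $a\mapsto\Pr[(B,\xi,a)\in\mathcal E]$ is log--concave.

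\smallskip
\noindent(d) \emph{Maximal inequality.} Suppose that $Z(0)=0$ and $\langle[Z(s)-Z(s')]^2\rangle\le\Sigma^2(|s-s'|/\ell)^{1/2}$ on $[0,\ell]$. Then $\Pr[\max|Z|>\Sigma x]\le Ce^{-x^2/C}$ for $x>0$, with an absolute constant $C$. This is Dudley's entropy bound combined with Gaussian concentration \cite{adler}.

\smallskip
\noindent(e) \emph{Khatri--\v Sid\'ak inequality} \cite{khatri,sidak}. If $\mathcal C$ is symmetric and convex and $\Lambda$ is as in (a), then
\[
\Pr[|\Lambda|\le x,\,X\in\mathcal C]\ge\Pr[|\Lambda|\le x]\,\Pr[X\in\mathcal C].
\]
Taking complements and integrating over $x$ gives $\langle e^{|\Lambda|};\,X\in\mathcal C\rangle\le\langle e^{|\Lambda|}\rangle\Pr[X\in\mathcal C]$.

\section*{Appendix B: The Ornstein--Uhlenbeck process with absorption.}

The OU process of Section \ref{sec:survival}, absorbed at the level $\kappa$, has the semigroup $e^{-x\mathcal L}$, where
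\[
\mathcal L=-\tfrac12\big(\partial_Y^2-Y\partial_Y\big)\quad\text{on }L^2\big((-\infty,\kappa),\nu\big),
\]
with a Dirichlet condition at $\kappa$. We extend the semigroup by zero above $\kappa$. The operator is unitarily equivalent to a harmonic oscillator on a half line. Its spectrum is therefore discrete, and its lowest eigenvalue $\theta(\kappa)>0$ is simple, with a positive normalized eigenfunction $\psi$. If $\Delta$ is the spectral gap, then
\[
\big\|e^{-x\mathcal L}-e^{-x\theta}\,\psi\,(\psi,\cdot)\big\|\le e^{-x(\theta+\Delta)} .
\]
The stationary process stays below $\kappa$ for a time $x$ with probability $(1,e^{-x\mathcal L}1)\ge(1,\psi)^2e^{-x\theta}$.

The eigenvalue equation reads $(e^{-Y^2/2}\psi')'=-2\theta e^{-Y^2/2}\psi<0$. The function $e^{-Y^2/2}\psi'$ is thus decreasing. It is integrable because $\psi'\in L^2(\nu)$, so it tends to zero at $-\infty$ and is negative. Hence $\psi$ decreases, and $\psi(Y)\ge\psi(\kappa-1)>0$ for $Y\le\kappa-1$.

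The square integrable solution is proportional to $e^{Y^2/4}\mathcal D_{2\theta}(-Y)$. Therefore $\theta(\kappa)$ is the smallest positive root of
\[
\mathcal D_{2\theta}(-\kappa)=0 .
\]
It is a smooth function of $\kappa$, and Hadamard's formula gives
\[
\theta'(\kappa)=-\frac{\psi'(\kappa)^2\,e^{-\kappa^2/2}}{2\sqrt{2\pi}}<0 .
\]
The trial function $\min(1,\kappa-Y)$ shows that $\theta\to0$ as $\kappa\to\infty$. At $\kappa=0$ we have $\psi=-\sqrt2\,Y$, so $\theta(0)=1/2$ and $\theta'(0)=-1/\sqrt{2\pi}$. At $\kappa=-1$ we have $\psi\propto Y^2-1$, so $\theta(-1)=1$.

\end{document}
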